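\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\begin{frontmatter}

\title{First order transitions in the random field $p$-spin model on sparse hypergraphs, for general field distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the random field $p$-spin Ising ferromagnet on regular hypergraphs in the limit of small codegree, for every $p\ge2$ and every symmetric field distribution with finite mean. If $\delta$ is the normalised mean square codegree, the free energy is within $O(\delta^{1/(2p)})$ of its fully connected value. In the ordered phase the difference is at least of order $\delta^2$, so that $\delta\to0$ is both necessary and sufficient. The degree may grow arbitrarily slowly, and no expansion is needed. On hypergraphs with a spectral gap, every mean field first order transition remains a true first order transition at fixed small $\delta$, and hence at bounded degree. For $p\ge3$ we give a zero temperature criterion on the distribution which guarantees a single transition at every temperature. It covers bimodal, Gaussian and all log-concave fields. In contrast, mixtures of centred Gaussians give arbitrarily many first order transitions, so the phase diagram depends qualitatively on the distribution. For bimodal fields we prove that the transition temperature is unique and that the susceptibility drops there, for all $p\ge3$.
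\end{abstract}

\begin{keyword}
Random field \sep $p$-spin interaction \sep first order transition \sep sparse hypergraph
\end{keyword}
\end{frontmatter}

\section{Introduction}

A quenched random field competes with the exchange interaction, and the outcome depends on the geometry of the system and on the distribution of the field. In low dimensions weak disorder rounds a first order transition \cite{imryma,aw}. On the complete graph, the random field Ising model has a continuous transition for Gaussian fields and a tricritical point for bimodal fields \cite{aharony}.

The $p$-spin ferromagnet with $p\ge3$ is a simple model whose pure transition is already of first order. Bertalan et al.\ \cite{bertalan} studied it on the fully connected graph with fields $\pm h$. For the same system Sumedha and Singh \cite{ss}, extending the method of L\"owe et al.\ \cite{lowe}, derived the rate function of the magnetisation. They found a line of first order transitions ending at $h=1/p!$, and a jump of the susceptibility, which they evaluated numerically for $p=3,4$. They expected other distributions to behave in the same way. Without disorder, the phase diagram of the cubic mean field model has recently been completed \cite{can}.

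These solutions use the fact that the interaction is a function of the total magnetisation. For $p=2$ this is known to be inessential: the mean field approximation is exact on regular graphs of diverging degree \cite{basak}, and random field fluctuations have been studied beyond the complete graph \cite{lee}. For $p\ge3$ the free energy is known on dense block hypergraphs without random fields \cite{msb}. The general bound of Jain, Koehler and Risteski \cite{jkr} applies to a regular hypergraph on $N$ sites when its degree is much larger than $N^{p-2}$. In a different problem, the lower tail of the number of edges in a random set of vertices, Kozma and Samotij \cite{ks} justified a mean field formula under codegree conditions.

In this paper we remove both restrictions of \cite{ss}, the complete graph and the bimodal field. We determine exactly which regular hypergraphs have the fully connected free energy in the ordered phase (Theorem \ref{tmain}). We show that the first order transition survives at bounded degree (Theorem \ref{tjump}). We then characterise the distributions which have a single ferromagnetic state (Theorem \ref{tone}), and construct smooth unimodal distributions with any number of transitions (Theorem \ref{tmany}). The last result disproves the expectation mentioned above.

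Section \ref{sec2} defines the model and derives its free energy and rate function. Section \ref{sec3} treats the phase-diagram and Section \ref{sec4} the susceptibility. Section \ref{sec5} lists what remains open.

\section{Free energy and rate function on a regular hypergraph}
\label{sec2}

A \emph{regular hypergraph} is a family of weights $w_e\ge0$ on the $p$-element subsets of $\{1,\dots,N\}$, with $\sum_{e\ni i}w_e=1$ for every $i$. The Hamiltonian is
\begin{equation}
\mathcal H=-\frac{JN}{p}\,u(s)-\sum_i(h_i+H)s_i,\qquad
u(s)=\frac pN\sum_e w_e\prod_{i\in e}s_i .
\end{equation}
Here $s_i=\pm1$, $J>0$, $H\ge0$, and the $h_i$ are independent copies of a symmetric variable $h$ with $\E|h|<\infty$. The temperature is $T=1/\beta>0$. Equal weights and $J=1/(p-1)!$ give the model of \cite{ss}, up to a bounded term in $\mathcal H$.

The normalised codegrees form a symmetric stochastic matrix $P$, with $P_{ii}=0$ and
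\begin{equation}
P_{ij}=\frac1{p-1}\sum_{e\ni i,j}w_e,\qquad \delta=\frac1N\sum_{i,j}P_{ij}^2\le1 .
\end{equation}
We write $1-\gamma$ for its second largest eigenvalue. The complete hypergraph has $\delta=1/(N-1)$. If each site lies in $D$ edges of equal weight, and two edges share at most one site, then $\delta=1/((p-1)D)$.

For an interval $A$, let $Z_N(A)$ be the sum of $e^{-\beta\mathcal H}$ over configurations with $u(s)\in A$, and let $\psi_N(A)=(T/N)\,\E\log Z_N(A)$. Then $\psi_N=\psi_N([-1,1])$ is minus the quenched free energy per site. Define
\begin{gather}
\lambda(x)=T\log(2\cosh\beta x),\qquad \Lambda(x)=\E\lambda(x+h),\nonumber\\
M(x)=\Lambda'(x)=\E\tanh\beta(x+h),\qquad I(m)=\sup_x\,[xm-\Lambda(x)],\nonumber\\
G(m)=\frac{Jm^p}{p}+Hm-I(m),\qquad \psi=\max_{0\le m\le1}G(m).
\end{gather}
The function $M$ is odd, analytic and increasing, and $I'=M^{-1}$. Every maximiser of $G$ therefore satisfies
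\begin{equation}\label{mf}
m=M(x),\qquad x=Jm^{p-1}+H .
\end{equation}

\begin{theorem}\label{tmain}
For every $p\ge2$ and every regular hypergraph,
\begin{equation}
c\,\delta^2\le\psi_N-\psi\le 3p\,(J+H+T)\,\delta^{1/(2p)} .
\end{equation}
The constant $c\ge0$ does not depend on $N$ or on the hypergraph, and $c>0$ if $G$ has a maximiser $m>0$. In that case $\psi_N\to\psi$ if and only if $\delta\to0$.
\end{theorem}

\subsection{Upper bound}

The argument has three steps.

1. Reveal the spins on $p-1$ small random sets. Each set allows one factor of the interaction to be replaced by a conditional mean.

2. Use regularity to bound the resulting interaction by a sum over sites.

3. Show that the revealed spins carry little entropy, and little information about the fields.

Conditioning on a few spins is the pinning, or correlation rounding, method \cite{montanari,rt,jkr}, used under codegree conditions in \cite{ks}. Estimating local fields from a random sample goes back to \cite{akk}. We apply these ideas to the joint law of spins and fields, so that the conditional means are already averaged over the disorder.

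Put $K=J+H$. Let $\tilde I(m)=\max_{|x|\le K}[xm-\Lambda(x)]$, and let $\tilde G$ be $G$ with $\tilde I$ in place of $I$. The functions $G$ and $\tilde G$ agree on $[0,M(K)]$ and decrease strictly on $[M(K),1]$. Hence they have the same maximum and the same maximisers. A bar denotes an average over sites.

\begin{lemma}\label{lpin}
Let the closed interval $A$ contain a value of $u$. There are random variables $X$ and $m_1,\dots,m_N\in[-1,1]$ with the following properties. If $b_i=|m_i|^{p/2}$, $q=\overline{b^2}$ and $\Delta=\E(q-X)$, then $\Delta\ge0$ and
\begin{gather}
\E\dist(X,A)\le2(p-1)^2\delta^{1/(2p)},\label{l1}\\
\E|q-X|\le\Delta+2\sqrt\Delta,\qquad
\gamma\,\E\,\overline{(b-\bar b)^2}\le\binom p2\Delta,\label{l2}\\
\psi_N(A)\le\E\,\overline{\tilde G(|m|)}-\frac{J\Delta}p+3p(J+H+T)\delta^{1/(2p)}.\label{l3}
\end{gather}
\end{lemma}

\begin{proof}
Sample the fields $\mathbf h=(h_i)$, and then $s$ from the Gibbs measure conditioned on $u(s)\in A$. Independently, take independent sets $V_1,\dots,V_{p-1}$, each containing every site independently with probability $\rho=\delta^{1/p}$. Let $Y_k$ record $V_1,\dots,V_k$ and the spins on these sets. Put $Y=Y_p=Y_{p-1}$, $m^{(k)}_i=\E[s_i\mid Y_k]$ and $m=m^{(p)}=m^{(p-1)}$.

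\emph{Step 1.} Let $\langle\cdot\rangle$ be the average over an edge $(i_1,\dots,i_p)$, chosen with probability $pw_e/N$ and listed in uniformly random order. Each $i_k$ is uniform, and $(i_k,i_l)$ has law $P_{ij}/N$ for $k\ne l$. Set
\[
X_k=\big\langle m^{(1)}_{i_1}\cdots m^{(k)}_{i_k}\,s_{i_{k+1}}\cdots s_{i_p}\big\rangle,\qquad X_0=u(s),\quad X=X_p .
\]
Fix $1\le k<p$. Then $X_{k-1}=\overline{sg}$ and $X_k=\overline{m^{(k)}g}$, where
\[
g_i=\big\langle m^{(1)}_{i_1}\cdots m^{(k-1)}_{i_{k-1}}\,s_{i_{k+1}}\cdots s_{i_p}\,\big|\,i_k=i\big\rangle .
\]
Obtain $\hat g_i$ from $g_i$ by replacing each displayed spin $s_j$ by $\rho^{-1}s_j\mathbf 1_{j\in V_k}$. This is a function of $Y_k$. Given $s$ and $Y_{k-1}$, its mean is $g_i$. The contributions of two edges through $i$ are independent unless the edges share another site, and their covariance is at most $\rho^{1-p}$ in absolute value. Two independent edges through $i$ share another site with probability at most $(p-1)^2\sum_jP_{ij}^2$. Therefore
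\[
\E\,\overline{|g-\hat g|}\le(p-1)(\delta\rho^{1-p})^{1/2}=(p-1)\sqrt\rho=:\epsilon .
\]
Since $\overline{m^{(k)}\hat g}=\E[\,\overline{s\hat g}\mid Y_k]$, Jensen's inequality gives $\E\phi(X_k)\le\E\phi(X_{k-1})+2\epsilon$ for each convex $1$-Lipschitz function $\phi$. For $k=p$ there is no error, because $X_p=\E[X_{p-1}\mid Y]$. The choice $\phi=\dist(\cdot,A)$ proves (\ref{l1}), and $\phi(t)=-t$ gives
\begin{equation}\label{energy}
\E u(s)\le\E q-\Delta+2(p-1)^2\sqrt\rho .
\end{equation}

\emph{Step 2.} Let $b^{(k)}_i=|m_i^{(k)}|^{p/2}$, $q_k=\overline{(b^{(k)})^2}$ and $\tilde q=p^{-1}\sum_kq_k$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
X\le\binom p2^{-1}\sum_{k<l}\big\langle b^{(k)}_{i_k}b^{(l)}_{i_l}\big\rangle
\le\tilde q-\binom p2^{-1}\gamma\,\overline{(b-\bar b)^2}.
\end{equation}
Here we used the spectral gap for the pair $(p-1,p)$, and the bound $(q_k+q_l)/2$ for the other pairs. Each $b_i^{(k)}$ is a nonnegative submartingale in $k$, so $\E\,\overline{(b-b^{(k)})^2}\le\E(q-q_k)$. Thus both terms of $\Delta=\E(q-\tilde q)+\E(\tilde q-X)$ are nonnegative. Also $|q-q_k|\le2\,\overline{|b-b^{(k)}|}$, whence $\E|q-\tilde q|\le2\sqrt\Delta$. Together with (\ref{amgm}) this proves (\ref{l2}).

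\emph{Step 3.} Write $\Ent$ for Shannon entropy and $\Inf$ for mutual information. By the definition of the Gibbs measure,
\begin{equation}\label{gibbs}
N\psi_N(A)=\frac{JN}p\E u(s)+\sum_i\E(h_i+H)s_i+T\Ent(s\mid\mathbf h).
\end{equation}
The sets $V_k$ are independent of $(\mathbf h,s)$, and given these sets the entropy of $Y$ is at most $(p-1)\rho N$. The chain rule and the independence of the $h_i$ give
\begin{gather}
\Ent(s\mid\mathbf h)\le(p-1)\rho N+\sum_i\Ent(s_i\mid h_i,Y),\label{ent}\\
\sum_i\Inf(h_i;Y)\le\Inf(\mathbf h;Y)\le(p-1)\rho N .\label{inf}
\end{gather}
Let $x_i=x_i(Y)\in[-K,K]$ attain the maximum in $\tilde I(m_i)$. The variational principle for one spin gives
\[
\E(h_i+x_i)s_i+T\Ent(s_i\mid h_i,Y)\le\E\lambda(h_i+x_i).
\]
We have $|\lambda(h_i+x_i)-\lambda(h_i)|\le K$. By Pinsker's inequality, making $h_i$ independent of $Y$ changes the right side by at most $K\sqrt{2\Inf(h_i;Y)}$. As $\E x_is_i=\E x_im_i$, we get
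\begin{equation}\label{site}
\E h_is_i+T\Ent(s_i\mid h_i,Y)\le-\E\tilde I(|m_i|)+K\sqrt{2\Inf(h_i;Y)} .
\end{equation}
Insert (\ref{energy}), (\ref{ent})--(\ref{site}) and $\E s_i\le\E|m_i|$ in (\ref{gibbs}). The errors per site sum to at most $2pJ\sqrt\rho+K\sqrt{2(p-1)\rho}+T(p-1)\rho$, which proves (\ref{l3}).
\end{proof}

Taking $A=[-1,1]$ gives the upper bound of Theorem \ref{tmain}.

\subsection{Lower bound}

Let $m$ maximise $G$, and let $x$ be as in (\ref{mf}). Let $\pi$ be the product measure proportional to $\exp[\beta\sum_i(x+h_i)s_i]$. After averaging over the fields, the pairs $(h_i,s_i)$ are independent under $\pi$, and each spin has mean $m$. Put
\[
Q=\beta JN\big[u(s)/p-m^{p-1}\bar s\big],\qquad \varphi(t)=\log\E_\pi e^{t(Q-\E_\pi Q)} .
\]
The function $\varphi$ is convex and nonnegative. The partition function equals $\E_\pi e^Q\prod_i2\cosh\beta(x+h_i)$, and $\psi=\Lambda(x)+Jm^p/p-Jm^p$. Hence
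\begin{equation}\label{phi}
\beta N(\psi_N-\psi)=\E\varphi(1)\ge0 .
\end{equation}
The measure $\pi'\propto e^{Q/2}\pi$ has relative entropy $\frac12\varphi'(\frac12)-\varphi(\frac12)\le\varphi(1)$ with respect to $\pi$. We distinguish the two measures by
\[
\Xi=\sum_iL_i\big[\tanh\beta(x+h_i+JL_i/2)-s_i\big],\quad
L_i=\sum_{e\ni i}w_e\prod_{j\in e\setminus i}s_j-m^{p-1}.
\]
The hyperbolic tangent is the mean of $s_i$ under $\pi'$ given the other spins, so $\E_{\pi'}\Xi=0$. Under the averaged $\pi$, the variable $L_i\in[-2,2]$ is independent of $(h_i,s_i)$. Thus
\[
\E\,\E_\pi\Xi=\sum_i\E\,L_i\big[M(x+JL_i/2)-M(x)\big]\ge c_1\sum_i\E L_i^2,
\]
where $c_1=\frac J2\min_{|y-x|\le J}M'(y)>0$. The covariance of $L_i$ and $s_j$ is $(p-1)P_{ij}m^{p-2}(1-m^2)$. Bessel's inequality then gives
\[
\E\,\E_\pi\Xi\ge c_2\delta N,\qquad c_2=c_1(p-1)^2m^{2p-4}(1-m^2).
\]
Flipping one spin changes $\Xi$ by at most $c_3=4+2(p-1)(2+\beta J)$. Marton's inequality \cite{blm} states that, for such a function and a product measure $\pi$, the difference $\E_\pi\Xi-\E_{\pi'}\Xi$ is at most $c_3\sqrt{N/2}$ times the square root of the relative entropy. Averaging over the fields and using (\ref{phi}), we obtain $\psi_N-\psi\ge2T(c_2/c_3)^2\delta^2$. This completes the proof of Theorem \ref{tmain}.

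\subsection{Rate function}

Along any sequence of hypergraphs, and for any interval $A$ containing a value of $u$,
\begin{equation}\label{selfav}
\frac TN\log Z_N(A)-\psi_N(A)\to0\quad\text{almost surely},
\end{equation}
locally uniformly in $J$ and $H$. Indeed, $T\log Z_N(A)$ is $1$-Lipschitz in each $h_i$. For bounded fields (\ref{selfav}) follows from the bounded differences inequality \cite{blm}, and the law of large numbers controls the error made by truncating the fields. Uniformity follows from the Lipschitz dependence on $J$ and $H$.

Suppose that $\delta\to0$, and that $G$ has a unique maximiser $m$ for some $H>0$. Then $\partial_H\psi=m$ there. By Theorem \ref{tmain}, (\ref{selfav}) and the exponential Chebyshev inequality, $\bar s$ concentrates at $m$. Removing the tilt $e^{\beta HN\bar s}$ shows that, almost surely, the Gibbs probability at zero uniform field obeys
\begin{equation}
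-\frac1N\log\mathrm{Prob}_{H=0}(|\bar s-m|<\varepsilon)
=\beta\Big[I(m)-\frac{Jm^p}p+\psi|_{H=0}\Big]+O(\varepsilon)+o(1).
\end{equation}
For bimodal fields this is the rate function of \cite{ss}. It is thus valid on all regular hypergraphs with $\delta\to0$, at every magnetisation which a positive field selects.

\section{Phase-diagram}
\label{sec3}

By (\ref{mf}) and analyticity, $G$ has finitely many maximisers. Adding the two optimality inequalities shows that each maximiser at $J$ is at most each maximiser at $J'>J$. A mean field first order transition is a value of $J$ with more than one maximiser.

For $p>2$ and $H=0$ there is always such a value. Since $M'\le\beta$, we have $I(m)-I(0)\ge Tm^2/2$. Therefore the minimum
\begin{equation}\label{Jc}
J_c(T)=\min_{0<m\le1}\frac{p\,[I(m)-I(0)]}{m^p}\ge\frac{pT}2
\end{equation}
is attained and is continuous in $T$. For $J<J_c$ the only maximiser is $0$, and at $J_c$ it coexists with a positive one.

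\subsection{Bounded degree}

Closeness of free energies does not by itself imply a singularity at fixed $\delta$. To obtain one we show that an interval of energies is forbidden. This is the strategy of Biskup and Chayes \cite{bc}, with Lemma \ref{lpin} taking the place of their infrared bound.

\begin{theorem}\label{tjump}
Fix $p\ge2$, $T$, $H$ and the field distribution. Suppose $G$ has two maximisers at $J=J_*$. Let $[u_-,u_+]$, with $u_-<u_+$, lie between their $p$-th powers and contain no $p$-th power of a maximiser. Fix $\gamma_0>0$ and a window $W=[J_*-\varepsilon,J_*+\varepsilon]$ with $0<\varepsilon<J_*$.

There is $\delta_0>0$ such that every sequence of regular hypergraphs with $N\to\infty$, $\gamma\ge\gamma_0$ and $\delta\le\delta_0$ has non-random thresholds $J_N\in W$ with the following property. Almost surely, for each $\eta>0$ and uniformly in $J\in W$,
\[
u<u_-\ \text{ if }J\le J_N-\eta,\qquad u>u_+\ \text{ if }J\ge J_N+\eta,
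\]
except with Gibbs probability exponentially small in $N$. The $J$-derivative of every limit point of $\psi_N$ has a jump of at least $(u_+-u_-)/p$ in $W$.
\end{theorem}

\begin{proof}
Let $W'\subset W$ be compact, and let the closed interval $A$ contain no $p$-th power of a maximiser for any $J\in W'$. We claim that, for some $c_0>0$,
\begin{equation}\label{forbid}
\psi_N(A)\le\psi-c_0\qquad(J\in W'),
\end{equation}
whenever $\gamma\ge\gamma_0$ and $\delta$ is small enough.

If not, there is a sequence with $\delta\to0$, $J\to J'\in W'$ and $\psi_N(A)\ge\psi-o(1)$. Then (\ref{l3}) gives $\Delta\to0$. By (\ref{l1})--(\ref{l3}), the nonnegative variables
\[
\psi-\overline{\tilde G(|m|)},\qquad\overline{(b-\bar b)^2},\qquad|q-X|,\qquad\dist(X,A)
\]
have means tending to zero. Choose outcomes along which all four tend to zero. On a subsequence $\bar b$ converges, so the empirical law of the $|m_i|$ tends to a point mass at some $m'$. The first variable shows that $m'$ is a maximiser at $J'$. The last two show that $(m')^p\in A$. This contradiction proves (\ref{forbid}).

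By monotonicity of the maximisers, (\ref{forbid}) applies to $[u_-,u_+]$ on all of $W$, to $[u_-,1]$ at the left end of $W$, and to $[-1,u_+]$ at the right end. Put $\psi^-=\psi_N([-1,u_-))$ and $\psi^+=\psi_N((u_+,1])$. Since $\psi_N\ge\psi$, (\ref{selfav}) gives $\psi_N=\max(\psi^-,\psi^+)+o(1)$ on $W$. Moreover $\psi^+-\psi^-$ is at most $-c_0+o(1)$ at the left end, and at least $c_0-o(1)$ at the right end. The derivatives satisfy
\[
-1\le p\,\partial_J\psi^-\le u_-<u_+\le p\,\partial_J\psi^+\le1 .
\]
For large $N$ the difference $\psi^+-\psi^-$ thus has a unique zero $J_N$, bounded away from the ends of $W$. Its modulus is at least $|J-J_N|(u_+-u_-)/p$. The assertions follow from these bounds, (\ref{forbid}) and (\ref{selfav}).
\end{proof}

By (\ref{Jc}), the theorem applies for every $p\ge3$, every temperature and every field distribution. It also applies on the first order line of the bimodal model with $p=2$.

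For an example of bounded degree, take $d$-regular graphs, with $d$ large and fixed, whose adjacency matrix $\mathsf A$ has all eigenvalues but the largest in $[-d/2,d/2]$. Let each vertex contribute equal weight to all $p$-subsets of its neighbours. Then $P=(\mathsf A^2-d)/(d(d-1))$, so $\delta\le1/(d-1)$ and $\gamma\ge3/4$. The assumption on $\gamma$ cannot simply be dropped, since disjoint copies of one finite hypergraph have a smooth free energy.

\subsection{Distributions with a single transition}

From now on $H=0$ and $p>2$, and we study $G$. It makes sense for real $p$. For $x>0$ define
\begin{equation}
\mathcal J(x)=\frac{x}{M(x)^{p-1}},\qquad\kappa(x)=\frac{xM'(x)}{M(x)},\qquad
\frac{x\mathcal J'}{\mathcal J}=1-(p-1)\kappa .
\end{equation}
At $m=M(x)$, the derivative $G'(m)$ has the sign of $J-\mathcal J(x)$. Let $F(x)=\mathrm{Prob}(|h|\le x)$. We call a function $f$ unimodal if every set $\{f>c\}$ is an interval.

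\begin{theorem}\label{tone}
For $p>2$ the following are equivalent.
\begin{enumerate}
\item[(a)] The function $x^{-a}F(x)$ is unimodal on $(0,\infty)$ for each $0<a<1/(p-1)$.
\item[(b)] For all $T,J>0$, and with any real $p'\ge p$ in place of $p$, the function $G$ has at most one local maximum in $(0,1)$.
\end{enumerate}
Under (a), $J_c(T)$ is the only transition. For $J\ge J_c$ the positive maximiser is unique, is analytic in $(T,J)$, and satisfies $(p-1)\kappa(x)<1$.
\end{theorem}

The proof compares $F$ with pure powers by counting sign changes, as in the theory of total positivity \cite{karlin}. Condition (a) does not depend on the unit of energy, so we first take $T=1$. Let $\ell(y)=\frac12\sech^2y$. Integration by parts gives
\begin{equation}\label{kernel}
\begin{split}
M(x)&=\int_0^\infty[\ell(x-y)-\ell(x+y)]F(y)\,dy\\
&=\int_0^\infty\frac{2\sinh2x\,\sinh2y}{(\cosh2x+\cosh2y)^2}F(y)\,dy .
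\end{split}
\end{equation}
Let $M_a$ be this integral with $y^a$ in place of $F(y)$, and let $\kappa_a=xM_a'/M_a$.

\begin{lemma}\label{lpower}
For $0\le a<1$ we have $\kappa_a'\le0$ and $\kappa_a\ge a$.
\end{lemma}

\begin{proof}
The function $M_a$ is the convolution of $\ell$ with $\sgn(y)|y|^a$. Writing $\ell(y)=\int_{|y|}^\infty\sech^2\sigma\tanh\sigma\,d\sigma$, we find
\[
M_a(x)=\int_0^\infty\sigma^{a+1}B(x/\sigma)\sech^2\sigma\tanh\sigma\,d\sigma,\quad
B(z)=\frac{(z+1)^{a+1}-|z-1|^{a+1}}{a+1}.
\]
For $z\le1$ the binomial series gives $B(z)=2z(1-\sum_{j\ge1}d_jz^{2j})$ with $d_j\ge0$. Hence $\log B(e^t)$ is concave for $t\le0$. It is concave for $t\ge0$ because $B(z)=z^{a+1}B(1/z)$. At $t=0$ it is differentiable if $a>0$, while $B(z)=2\min(z,1)$ if $a=0$. So it is concave on the whole line.

The logarithms of $\sech\sigma$ and $\tanh\sigma$ are concave in $\log\sigma$. The integrand is therefore jointly log-concave in $(\log x,\log\sigma)$. Marginals of log-concave functions are log-concave \cite{prekopa}, which gives $\kappa_a'\le0$. Finally, $\log(x^{-a}M_a)$ is concave in $\log x$ and tends to $0$ as $x\to\infty$. It is thus nondecreasing, that is, $\kappa_a\ge a$.
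\end{proof}

\begin{proof}[Proof of Theorem \ref{tone}]
Assume (a). It suffices to treat $p'=p$, since (a) becomes weaker as $p$ grows. We show that
\begin{equation}\label{cross}
\kappa(x_0)<\frac1{p-1}\quad\Longrightarrow\quad\kappa'(x_0)\le0 .
\end{equation}
Given $a$, choose $c>0$ so that $R=M-cM_a$ vanishes at $x_0$. Put
\[
\Theta(y)=[F(y)-cy^a]\sinh2y,\qquad t(y)=(\cosh2x_0+\cosh2y)^{-1}.
\]
By (\ref{kernel}), $R(x)=2\sinh2x\;r(\cosh2x)$ for a smooth function $r$. At $\cosh2x_0$ we have
\[
r=\int t^2\Theta\,dy=0,\qquad r'=-2\int t^3\Theta\,dy,\qquad r''=6\int t^4\Theta\,dy .
\]

First take $a=0$. There is $y_1\in[0,\infty]$ with $\Theta\le0$ to its left and $\Theta\ge0$ to its right. As $t$ is decreasing, $\int t^3\Theta=\int t^2(t-t(y_1))\Theta\le0$. Thus $R'(x_0)\ge0$, that is, $\kappa_0(x_0)\le\kappa(x_0)$. By Lemma \ref{lpower} and continuity in $a$, some $a\in[0,\kappa(x_0)]$ has $\kappa_a(x_0)=\kappa(x_0)$.

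For this $a$ both $r$ and $r'$ vanish. By (a), or by monotonicity of $F$ if $a=0$, the set $\{\Theta>0\}$ is an interval. Let $y_1\le y_2$ be its ends. Then
\[
\int t^4\Theta\,dy=\int t^2\,(t-t(y_1))(t-t(y_2))\,\Theta\,dy\le0 .
\]
So $M$ and $cM_a$ agree to first order at $x_0$, and $M''(x_0)\le cM_a''(x_0)$. Hence $\kappa'(x_0)\le\kappa_a'(x_0)\le0$, which is (\ref{cross}).

The set $\{\kappa<1/(p-1)\}$ is nonempty because $M$ is bounded. By (\ref{cross}) it is a half line $(x_*,\infty)$, and $x_*>0$ because $\kappa(0+)=1$. The analytic function $\mathcal J$ therefore decreases strictly on $(0,x_*)$ and has positive derivative on $(x_*,\infty)$. The only possible local maximum of $G$ in $(0,1)$ comes from the root $x>x_*$ of $\mathcal J(x)=J$. This proves (b), and the implicit function theorem gives the last assertions.

Conversely, suppose (a) fails for some $a$. There are $x_1<x_2<x_3$ such that $x^{-a}F(x)$ is smaller at $x_2$ than at both $x_1$ and $x_3$. By right continuity we may take them to be continuity points of $F$, where $M\to F$ as $T\to0$. For $p'=1+1/a$ we have $\mathcal J=(x^{-a}M)^{-1/a}$. For small $T$ we can therefore choose $J$ with $\max(\mathcal J(x_1),\mathcal J(x_3))<J<\mathcal J(x_2)$. Then $G$ has one local maximum with $x\in(x_1,x_2)$ and another with $x>x_3$.
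\end{proof}

Condition (a) is immediate for bimodal fields. It also holds if $|h|$ has a density $f$ such that $x^{1-a}f(x)$ is unimodal for all $a\in(0,1)$. In that case $F-cx^a$ starts from zero and the signs of its derivative follow the pattern $-,+,-$, with some parts possibly absent.

This covers every log-concave $f$, in particular Gaussian, uniform and Laplace fields. It also covers two Gaussians of equal width centred at opposite points. There $f\propto e^{-x^2/2}\cosh\mu x$ after scaling, and the derivative of $x^{1-a}f$ has the sign of the decreasing function $(1-a)x^{-2}-1+\mu x^{-1}\tanh\mu x$.

\subsection{Distributions with many transitions}

If $\xi$ is independent of $h$ and has density $\ell$, then
\begin{equation}\label{noise}
M(x)=\mathrm{Prob}(|h+T\xi|\le x),\qquad x\ge0 .
\end{equation}
If $h$ has a symmetric unimodal density, so has $h+T\xi$, and $M$ is concave on $(0,\infty)$. For $p=2$ all such fields give one continuous transition. For $p\ge3$ the situation is different.

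\begin{theorem}\label{tmany}
For every $p\ge3$ and $n\ge1$ there is a mixture of $n$ centred Gaussians for which, at every $T\le1$, there are at least $n$ first order transitions as $J$ increases.
\end{theorem}

\begin{proof}
Let $\Phi$ be the distribution function of the modulus of a standard Gaussian. As $y\to0$, $y/\Phi(y)^{p-1}\to\infty$. We can thus choose $y_1\in(0,1)$, and then $\theta\in(0,1)$, so that
\[
y\,[\theta'+(1-\theta')\Phi(y)]^{1-p}
\]
is larger at $y_1$ than at $1$, both for $\theta'=0$ and for $\theta'=\theta$. Put $C_0=0$ and $C_k=\theta^{n-k}$ for $1\le k\le n$. Give weight $C_k-C_{k-1}$ to the Gaussian of standard deviation $\Gamma^k$. By (\ref{noise}), as $\Gamma\to\infty$ and uniformly in $T\le1$,
\[
M(\Gamma^ky)\to C_{k-1}+(C_k-C_{k-1})\Phi(y),\qquad M(\Gamma^{k+1/4})\to C_k .
\]
For large $\Gamma$ this gives $\mathcal J(y_1\Gamma^k)>\mathcal J(\Gamma^k)$. So $\mathcal J'(z_k)<0$ for some $z_k\in(y_1\Gamma^k,\Gamma^k)$, and $M(z_k)$ is not a maximiser for any $J$.

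Let $m$ be a maximiser at $J=\Gamma^{k+1/2}$, and compare it with $m'=M(\Gamma^{k+1/4})$. We have $I(m)\ge I(0)$ and $I(m')-I(0)\le\Gamma^{k+1/4}$. Hence
\[
m^p\ge(m')^p-p\,\Gamma^{-1/4}=C_k^p-o(1).
\]
The corresponding $x=Jm^{p-1}$ is of order $\Gamma^{k+1/2}$, and lies in $(z_k,z_{k+1})$, where $z_{n+1}=\infty$. For small $J$ we have $x=0$. The maximisers are monotone in $J$, and limits of maximisers are maximisers. They must therefore jump over $M(z_1),\dots,M(z_n)$ at $n$ different values of $J$.
\end{proof}

By Theorem \ref{tjump}, at any such temperature all $n$ transitions also occur on hypergraphs of bounded degree.

\subsection{Bimodal distribution}

Let the fields be $\pm h$ with $h>0$, and let $p\ge3$. By Theorem \ref{tone} the phase boundary is the single curve $J=J_c(T)$. We show that $J_c$ increases strictly from $ph$ to $\infty$.

Let $x$ belong to the ordered state at $J_c$. In units with $T=1$, define $v>0$ by $e^v=1+\sinh^2x/\cosh^2h$. Then
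\[
\Lambda(x)-\Lambda(0)=v/2,\qquad M(x)=(1-e^{-v})\coth x .
\]
The coexistence condition $G(m)=G(0)$ becomes
\begin{equation}\label{coex}
\frac{v}{1-e^{-v}}=2\Big(1-\frac1p\Big)x\coth x\ \ge\ \frac43\,x\coth x .
\end{equation}
This forces $x>2h$. Otherwise $e^v\le1+4\sinh^2(x/2)<e^x$, and the left side is less than
\[
\frac{x}{1-e^{-x}}=\frac{1+e^{-x}}{1+e^{-2x}}\,x\coth x<\frac43\,x\coth x .
\]

Now restore $T$. The one-spin entropy $\partial_T\lambda(y)$ decreases strictly with $|y|$, and $|x\pm h|>h$. At the minimiser in (\ref{Jc}) we therefore have
\[
\partial_T[I(m)-I(0)]=\partial_T\Lambda(0)-\partial_T\Lambda(x)>0 .
\]
Thus $J_c(T')<J_c(T)$ for $T'$ slightly below $T$. Being continuous, $J_c$ is strictly increasing, and it diverges by (\ref{Jc}). As $T\to0$, $I(m)-I(0)\to hm$ uniformly, and the minimiser is at least $M(2h)\to1$. Hence $J_c\to ph$.

There is consequently exactly one transition temperature if $h<J/p$, and none if $h\ge J/p$. For $J=1/(p-1)!$ this proves the phase-diagram found in \cite{bertalan,ss}, with its threshold $1/p!$, for all $p\ge3$. By Theorem \ref{tmain} it holds on every sequence of regular hypergraphs with $\delta\to0$.

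\section{Magnetic susceptibility}
\label{sec4}

We define $\chi=\partial m/\partial H$ at $H=0+$, after the limit $\delta\to0$. Differentiating (\ref{mf}) gives, for $p\ge3$,
\begin{equation}
\chi_{\rm para}=M'(0)=\beta\,\E\sech^2\beta h,\qquad
\chi_{\rm ferro}=\frac{M'(x)}{1-(p-1)\kappa(x)} .
\end{equation}
Under condition (a) of Theorem \ref{tone}, $\chi$ is thus finite in both phases, up to the transition. For bimodal fields we now prove that $\chi_{\rm ferro}<\chi_{\rm para}$ along the whole transition line, for every $p\ge3$.

Take $T=1$, let $v$ be as in (\ref{coex}), and put $\omega=e^v/(2\cosh^2x)\le\frac12$. Direct differentiation gives $M'/M=2e^{-v}(1-\omega)\coth x$. Using (\ref{coex}) and $M'(0)=(e^v-1)/\sinh^2x$, the inequality to be proved is
\begin{equation}\label{goal}
\frac{M'(x)}{M'(0)}+(p-1)\kappa(x)=(1-\omega)\Big[\frac{e^{-v}}{\omega}+\frac{pv}{e^v-1}\Big]<1 .
\end{equation}

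We first bound $v$ and $p$. Put $\tau=\sqrt{1-e^{-v}}$, so that $v=\sum_{n\ge1}\tau^{2n}/n$, and let
\[
S(v)=2\tau\artanh\tau-v=\sum_{n\ge1}\frac{\tau^{2n}}{n(2n-1)} .
\]
Since $\tanh x\ge\tau$, we have $x\coth x\ge\tau^{-1}\artanh\tau$, and (\ref{coex}) gives $v\ge(p-1)S(v)$. The function $S$ increases. The ratio $S(v)/v$ decreases, because the ratio of the coefficients of the two series does. The first three terms give $S(2)>1$. If $v\le2$ we would have $S(v)>v/2$, which is impossible for $p\ge3$. Hence $v>2$, and then $p<v+1$.

Next we bound $\omega$. By (\ref{coex}), $x\le\frac34v+\frac34v/(e^v-1)<\frac34v+\frac14$. Therefore
\[
2\cosh^2x<\tfrac12\big(e^{1/4}+e^{-13/4}\big)^2e^{3v/2}<e^{3v/2},
\]
that is, $\omega>e^{-v/2}$. The middle expression in (\ref{goal}) decreases with $\omega$, so it is less than
\[
e^{-v/2}(1-e^{-v/2})+\frac{v(v+1)}{e^v+e^{v/2}} .
\]
The first term is at most $\frac14$. The second is less than $\frac34$, since the exponential series gives
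\[
\tfrac34(e^v+e^{v/2})-v(v+1)\ge\tfrac32-\tfrac{17}{32}v^2+\tfrac9{64}v^3,
\]
and the minimum of this cubic on $v\ge0$, at $v=68/27$, exceeds $\frac13$. This proves (\ref{goal}).

\section{Conclusion}
\label{sec5}

In the ordered phase, the fully connected solution of the random field $p$-spin model is exact on a sequence of regular hypergraphs precisely when the mean square codegree vanishes. With a spectral gap, its first order transitions are already present at bounded degree. For $p\ge3$ the mean field paramagnet gives way through a first order transition for every field distribution. The ordered region, however, depends on the distribution. It is a single phase under condition (a) of Theorem \ref{tone}, and it can contain any number of phases even for smooth unimodal fields.

Some questions remain. The exponents $2$ and $1/(2p)$ in Theorem \ref{tmain} do not match, and we do not claim that either is optimal. Theorem \ref{tjump} does not exclude further weak transitions at finite degree, and it does not apply to finite range models on $\mathbb Z^d$, where the spectral gap vanishes.

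\end{document}
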